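\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Anderson transition arbitrarily close to one dimension
for noninteracting electrons with symplectic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Sierpinski carpet SC($b,c$) supports an Anderson
transition of noninteracting electrons with symplectic symmetry. The
lower critical dimension of this class, taken over all short range
Hamiltonians, is therefore exactly one. In the delocalized phase a
helical channel winds through the whole fractal, and the typical local
density of states is bounded below on all but a small fraction of the
sites. The phase survives every sufficiently weak nearest neighbor
perturbation that respects time reversal.
\end{abstract}

\maketitle

Single parameter scaling places the lower critical dimension of the
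Anderson transition at two when both time reversal and spin rotation
symmetry are present \cite{abrahams}. Spin-orbit coupling changes the
symmetry to symplectic and allows a transition in two dimensions (2D)
\cite{hikami}. Asada, Slevin and Ohtsuki asked whether this transition
survives below 2D \cite{asada}. Their simulations of the SU(2) model on
four generations of a Sierpinski carpet with spectral dimension $1.94$
indicated that
\begin{equation}
1\le d_{\mathrm L}^{(\mathrm{symp})}<2 .
\label{eq:old}
\end{equation}
They found no delocalized phase on the standard carpet SC($3,1$), and
suggested that the lower critical dimension lies nearer to the upper
end of this range.

Later estimates were based on the $\beta$ function. Sticlet and Akhmerov
found an attractive fixed point numerically on carpets close to 2D, and
argued that weak antilocalization is too weak to produce one on
SC($3,1$) \cite{sticlet}. Ueoka and Slevin obtained
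$d_{\mathrm L}^{(\mathrm{symp})}\approx1.44$ by Borel-Pad\'e
resummation \cite{ueoka}.

Symplectic systems have a second way of avoiding localization. Time
reversal forbids backscattering in a single Kramers pair of
counterpropagating modes, called a helical channel \cite{ando,kane}.
Helical and chiral boundary states have been seen numerically on finite
generations of fractals \cite{song,agarwala,fremling,fischer}.
Absolutely continuous spectrum has been proved for edges and interfaces
of 2D insulators and networks \cite{abj19,bols,becker}. These results
leave two problems open on a carpet. Holes of every size carry channels
of their own, through which an electron can tunnel resonantly across
the sample. Moreover, conduction along a boundary does not make the bulk
metallic.

Here we solve both problems. We define
$d_{\mathrm L}^{(\mathrm{symp})}$ as the infimum of the spectral
dimensions of the lattices on which some short range symplectic
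Hamiltonian with independent disorder is delocalized at weak disorder
and localized at strong disorder. We prove that (\ref{eq:old}) holds
and sharpen it to
\begin{equation}
d_{\mathrm L}^{(\mathrm{symp})}=1 .
\label{eq:main}
\end{equation}
Our Hamiltonian is not the SU(2) model, and its delocalization is not
due to weak antilocalization. We return to this distinction at the end.

Let $c\ge1$ and let $a=b-c\ge2$ be even. Call the $c$ middle digits in
base $b$ central. The carpet SC($b,c,k$) has size $L=b^k$. It consists
of the sites $x\in\{0,\dots,L-1\}^2$ whose two coordinates never have
central digits in the same position. We draw $x$ at the center of the
unit square $x+[0,1]^2$ and measure distances in the maximum norm.
A $j$-\emph{cell} is one of the copies of SC($b,c,j$) that make up the
carpet. The square removed from its middle is a \emph{hole} of
generation $j$, and the sites surrounding a hole form its \emph{rim}.
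An infinite carpet is an increasing union of cells. It fills a quadrant
if the cells share their lower left corner, and it has no outer boundary
if they exhaust the plane.

The fractal dimension is $d_{\mathrm f}=\ln(b^2-c^2)/\ln b$, and the
spectral dimension obeys $1\le d_{\mathrm s}\le d_{\mathrm f}<2$
\cite{barlow}. Both tend to one when $c=b-2$ and $b\to\infty$. No
infinite connected lattice has $d_{\mathrm s}<1$. A transition on every
carpet therefore implies (\ref{eq:main}).

Our model has four spinful orbitals $|x,\mu,\sigma\rangle$ per site,
where $\mu\in\mathbb Z_4$ labels the lattice directions
counterclockwise. The Hamiltonian is
\begin{equation}
H=K+B+V+Y .
\label{eq:H}
\end{equation}
The first term is a random on-site spin-orbit coupling,
$K=-i(1-S)(1+S)^{-1}$, where
\begin{align}
S|x,\mu,\uparrow\rangle&=e^{i\phi_{x\mu}}|x,\mu+1,\uparrow\rangle,
\nonumber\\
S|x,\mu+1,\downarrow\rangle&=e^{i\phi_{x\mu}}|x,\mu,\downarrow\rangle .
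\end{align}
The $\phi_{x\mu}$ are independent and uniform in $[\pi/8,3\pi/8]$. On
each site $S^4=\exp(i\sum_\mu\phi_{x\mu})$, so
$|1+S|\ge2\sin(\pi/16)$ and $K$ is bounded. The term $B$ is a spin
independent hopping $-1$ between the two facing orbitals of each
\emph{strong} bond. The strong bonds form a nonrandom \emph{pattern}.
The potential $V$ takes independent values $\epsilon_x$, uniform in
$[-W/2,W/2]$ and common to the orbitals of a site.

These terms commute with time reversal $\Theta$, where $\Theta^2=-1$.
The last term $Y$ is an \emph{arbitrary} Hermitian operator with on-site
and nearest neighbor elements that commutes with $\Theta$ and has norm
at most $\delta\le1/8$. It may be random, provided it is independent of
$\phi$ and $V$. For example, $Y$ can be $\delta/4$ times the hopping
term of the SU(2) model. Then every bond of the carpet carries hopping
and no spin component is conserved.

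We use two measures of localization. With $z=E+i\eta$ and
$G=(H-z)^{-1}$, the local density of states is
$\rho_x(z)=\pi^{-1}\mathrm{Im\,Tr}\,G(x,x)$. Its typical value as
$\eta\to0$ is the usual order parameter of the transition. The Landauer
conductance $g$ of SC($b,c,k$), in units of $e^2/h$, is measured with a
chain attached to each outward orbital on the left and right sides. The
chains have hopping $-1$ and band center $E$. Brackets
$\langle\,\rangle$ denote the ensemble average.

Our results are as follows. For all $b,c$ and $0<\kappa<1$ there is a
$\delta>0$ such that (A)--(C) hold whenever $|E|\le\delta$,
$0\le W\le\delta$ and $0<\eta\le\delta$.

(A) There is a pattern on a carpet without outer boundary, exhausted by
cells $Q_1\subset Q_2\subset\cdots$, such that
\begin{equation}
\mathrm{Prob}\,[\rho_x(E+i\eta)\ge1/250]\ge1-\kappa
\label{eq:A}
\end{equation}
for all but a fraction $\kappa$ of the sites of each $Q_n$. With
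probability one the absolutely continuous spectrum contains
$[-\delta,\delta]$.

(B) If all bonds are strong, then $\langle g\rangle\ge2-\kappa$ for
every $k\ge1$. On the quadrant carpet the absolutely continuous spectrum
contains $[-\delta,\delta]$ with probability one.

(C) There is a pattern on the quadrant carpet whose restrictions to
SC($b,c,k$) satisfy $\langle g\rangle\ge(b-c)^{k-3}/k$ for all $k\ge4$.

(D) There is a constant $W_0$ such that, for $W\ge W_0$, every pattern,
every $E$ and every $\eta>0$,
\begin{equation}
\langle\|G(x,y)\|^{1/2}\rangle\le e^{-|x-y|}.
\label{eq:D}
\end{equation}
In this regime $\rho_x\to0$ in probability as $\eta\to0$, and
$\langle g\rangle$ decays exponentially with $L$.

To prove (A)--(C) we first rewrite (\ref{eq:H}) exactly as a network of
the type introduced in Refs.~\cite{chalker,obuse}. We fix $V$ and $Y$
and average only over the phases. Put $A=B+V+Y-z$ and
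$C=(1-iA)(1+iA)^{-1}$, so that $\|C\|<1$. The identity
$1-SC=2i(1+iK)^{-1}(K+A)(1+iA)^{-1}$ gives
\begin{equation}
G=\tfrac i2(1+C)\,T\,(1+S),\qquad T=(1-SC)^{-1}.
\label{eq:G}
\end{equation}
Using $CT=S^\dagger(T-1)$ we obtain
$\mathrm{Im}\,G=\frac14(1+S)^\dagger(T+T^\dagger-1)(1+S)$. The middle
factor is positive. Hence, for any basis state $v$ at $x$,
\begin{equation}
\pi\rho_x\ge\sin^2(\pi/16)\,[\,2\,\mathrm{Re}\,T(v,v)-1\,].
\label{eq:rho}
\end{equation}

Let $C_0$ be the value of $C$ at $A=B$. It exchanges the facing orbitals
of each strong bond, with a factor $i$, and fixes the other orbitals.
Expand $C=2(1+iA)^{-1}-1$ in $A-B$, whose norm is at most $4\delta$.
The $n$th term has norm at most $2(4\delta)^n$ and range at most $2n+1$.
Therefore
\begin{equation}
|(C-C_0)(u,v)|\le4\,(4\delta)^{(1+|u-v|)/4},
\label{eq:small}
\end{equation}
where $|u-v|$ is the distance between the sites of the two states.

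Draw each site as a disk of radius $1/4$ and each strong bond as a
narrow ribbon. We call the boundary curves of this figure
\emph{strands}. The \emph{link} $e=(x,\mu)$ is the point on the edge of
the disk midway between directions $\mu$ and $\mu+1$. It carries the
two states $e_\uparrow=|x,\mu+1,\uparrow\rangle$ and
$e_\downarrow=|x,\mu,\downarrow\rangle$, and $e^{i\phi_e}$ multiplies
precisely these two rows of $SC$. The operator $SC_0$ moves the two
spins along each strand in opposite directions. A strand is thus a
helical channel, and distinct strands are coupled only by
(\ref{eq:small}).

Time reversal enters through one identity. If $X$ is self-dual, meaning
$\Theta X^\dagger\Theta^{-1}=X$, then $\langle\Theta v|X|v\rangle=0$.
Let $S'$ be $S$ with the factor $e^{i\phi_e}$ of one link replaced by
zero. The amplitudes for first return to $e$ are the elements of
$SC(1-S'C)^{-1}$ between its two states. Now $C(1-S'C)^{-1}$ is
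self-dual and $S^\dagger e_\downarrow\propto\Theta e_\uparrow$. So
$e_\uparrow$ can return only as $e_\uparrow$, with some amplitude $f$,
and $T(e_\uparrow,e_\uparrow)=1/(1-f)$. For $|f|\le1/2$ the bracket in
(\ref{eq:rho}) is $(1-|f|^2)/|1-f|^2\ge1/3$, which gives
$\rho_x\ge1/250$. By Markov's inequality,
\begin{equation}
\mathrm{Prob}\,[\rho_x<1/250]\le\sqrt2\,\langle|f|^{1/2}\rangle .
\label{eq:markov}
\end{equation}

Leads are treated similarly. We keep the first site of each chain as an
extra orbital of the adjacent carpet site, attached by a strong bond.
The rest of the chain gives it the self-energy $K=-i$, so $S=0$ there,
and its diagonal element of $A$ is $-i\eta$. By (\ref{eq:G}) the
scattering matrix $1+2iG$ on these orbitals equals $-C(1-SC)^{-1}$. It
is self-dual, and it is unitary in the limit $\eta\to0$. All bounds
below are uniform in $\eta$.

To treat both cases together, we split each lead state, or each state
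of the chosen link $e$, into a \emph{source} and a \emph{sink}. This
cuts the strands there. The source keeps the column of $SC$ and the sink
keeps the row (for a lead state, the row of $C$). Call the resulting
strict contraction $U$, and put $R=(1-U)^{-1}$. Up to sign, $f$ and the
scattering amplitudes are elements of $R$ from a source to a sink. Their
moduli do not change if we give the rows of the sources and sinks
independent uniform phases, and we do so. A site now has at most 12
states.

We estimate $R$ by the fractional moment method \cite{am}, in the form
developed for unitary models \cite{hjs,abj12}. The first step is
\begin{equation}
\langle|R(u,v)|^{1/2}\rangle_{u,v}\le256,
\label{eq:apriori}
\end{equation}
where only the phases of the rows $u$ and $v$ are averaged. To see this,
multiply these phase factors by a common number $w$ with $|w|\le1$. For
a unit vector $\xi$ in the span of $u$ and $v$, the function
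$h(w)=\langle\xi|R|\xi\rangle$ is analytic, has positive real part, and
equals one at $w=0$. Since $|h|^{1/2}\le\sqrt2\,\mathrm{Re}\,h^{1/2}$,
the mean of $|h|^{1/2}$ on the unit circle is at most $\sqrt2$. By
polarization the mean of $|R(u,v)|^{1/2}$ is at most 4. This is a bound
for phases uniform on the circle, and the actual joint density is at
most $8^2$ times larger. The proof also applies when $U$ is restricted
to any subset of the states.

Next divide the strands into groups. A \emph{chain} from a group
$\alpha$ to another group $\alpha'$ is a sequence of jumps
$v_0\to u_1$, $v_1\to u_2$, \dots, $v_{n-1}\to u_n$ between states.
Here $v_0\in\alpha$, $u_n\in\alpha'$, the states $u_i$ and $v_i$ lie in
the same group, and no group is visited twice. The \emph{cost} of the
chain is $D=\sum_i(1+|u_i-v_{i-1}|)$. For $v\in\alpha$ and
$u\in\alpha'$ we claim that
\begin{equation}
\langle|R(u,v)|^{1/2}\rangle\le256\sum_{\text{chains}}\lambda^D,
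\qquad\lambda=512\,(4\delta)^{1/8}.
\label{eq:chains}
\end{equation}
Indeed, let $R^\alpha$ be the resolvent with $\alpha$ deleted. Then
\begin{equation}
R(u,v)=\sum_{v'\in\alpha,\,u'\notin\alpha}
R^\alpha(u,u')\,U(u',v')\,R(v',v).
\end{equation}
Only the last factor depends on the phases in $\alpha$. We take square
roots term by term, apply (\ref{eq:small}) and (\ref{eq:apriori}), and
repeat the step for $R^\alpha$. In a finite box the iteration ends on
reaching $\alpha'$, where (\ref{eq:apriori}) is used once more. Since
$\|U\|<1$, Fatou's lemma extends the bound to infinite lattices.

It remains to count chains. A large hole is a short cut with many exits,
so we must show that a cheap chain meets few large holes. Call a strand
\emph{regular of generation $j\ge1$} if it is the loop on the inner side
of the rim of a hole of generation $j$, all bonds along the rim being
strong. Call it regular of generation 0 if it circles an isolated site
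or a unit plaquette, or joins two adjacent lead orbitals along one bond,
or leaves a lead orbital and returns to it around one site. A regular
strand of generation $j$ has at most $16b^j$ states. In all our
applications each intermediate group is a single regular strand.

Let $F_j(t)$ be the integral up to $t$ of the function of $s$ that is
one when none of the $j$ lowest digits of $\lfloor s\rfloor$ is central,
and zero otherwise. The origin is a corner of any $j$-cell, and the
integrand has period $b^j$. This Cantor staircase has slope at most one
and rises by $a^j$ per period. Applied to either coordinate, it is
constant across each hole of generation at most $j$. It therefore varies
by at most one across a regular strand of generation at most $j$.

Draw a chain as the polygon through the sites of
$v_0,u_1,v_1,\dots,u_n$. The jumps have total length $D-n$, and there
are $n-1$ intermediate strands. Along any part of the polygon that
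traverses no strand of generation above $j$, we thus have
\begin{equation}
|\Delta F_j|\le D-1
\label{eq:F}
\end{equation}
for each coordinate. In particular, a chain without such strands whose
ends are at least $b^j-1$ apart has
\begin{equation}
D\ge a^j .
\label{eq:cost}
\end{equation}

Every hole of generation above $j$ is surrounded by a complete layer of
$j$-cells. The rims of two such holes are therefore at least $b^j-1$
apart. If a chain visits $N_j$ of them, then (\ref{eq:cost}) applied
between successive visits gives $N_j\le1+Da^{-j}$. If the largest
generation visited is at most $J$, the generations add up to
$\sum_{j<J}N_j\le J+2D$. The product of the numbers of states of the
intermediate strands is then at most $16^Db^{J+2D}$.

There are fewer than $2^D$ ways of dividing $D$ among the jumps, and a
jump of cost $m$ has at most $12(2m-1)^2\le12^m$ end states. So if each
chain is weighted by the inverse of the above product, the weights sum
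to at most $24^D$. The number of chains with a given initial state, cost
$D$ and generations at most $J$ is consequently at most
\begin{equation}
b^JM^D,\qquad M=384\,b^2 .
\label{eq:count}
\end{equation}

We now construct the pattern for (A). It consists of two
interpenetrating regions, with and without strong bonds, both of which
widen on the way to infinity. Put $k_n=2^nk_0$ with $k_0\ge3$, and say
that a $k_n$-cell has level $n$. In a cell $Q$ of level $n\ge1$, the
cells of level $n-1$ that touch the boundary form the \emph{margin}.
The others are the \emph{children}. Since $b^2-c^2\ge4(b-1)$, the margin
holds at most a fraction $4(3/8)^{k_{n-1}}$ of the sites. We choose
$k_0$ so that these fractions sum to at most $\kappa$.

Divide $Q$ into square \emph{tiles} of side $b^{j_n}$, where
$j_n=k_{n-1}-2$, and number their rows and columns from zero. The margin
is $b^2$ tiles wide. Rows and columns $0$, $b-1$ and $b^2-1$, and their
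mirror images, consist entirely of $j_n$-cells. The \emph{moat} of $Q$
is the outermost square frame of tiles. The \emph{gate} is the part of
column $b^2-1$ in rows $0,\dots,b^2-1$, and lies in the corner cell of
the margin. The \emph{ring} is the frame at depth $b-1$, less the one
tile it shares with the gate.

We fill the ring, with the convention that every bond between two filled
sites is strong. For $n=1$ we then attach all sites inside the ring to
it, one at a time, each by a single strong bond. These bonds form a
forest. Every such site can be reached, since a path that runs into the
missing tile can be diverted up column $b^2-1$.

For $n\ge2$ we first carry out the construction in each child. We then
give each child an arrow to an adjacent cell of level $n-1$, so that
following the arrows always leads to the margin. This is possible
because the carpet is connected. For each arrow we fill a
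\emph{bridge}, a straight line of the child's tiles that prolongs its
row or column $b-1$. The bridge runs from the ring of the child to the
ring of the adjacent child, or to the ring of $Q$ if the arrow points
into the margin. No other bonds are strong. The infinite lattice is the
union of cells $Q_1\subset Q_2\subset\cdots$, each a child of the next.

Take a site $x$ that lies in no margin, and a link $e$ at $x$. Such
sites make up at least a fraction $1-\kappa$ of each $Q_n$. From now on
$Q_n$ denotes the cell of level $n$ containing $x$. We shall draw a
curve $\gamma$ through $e$ that runs to infinity in both directions and
crosses no irregular strand elsewhere.

Call a cell empty if no strong bond touches it. A \emph{domino} is a
pair of adjacent $j$-cells, $j\ge1$, that are both filled or both empty.
Its \emph{axis} joins the two centers. Irregular strands, and rims of
generation above $j$, can touch only the outermost sites of a domino. An
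axis therefore crosses only regular strands. We can also pass from small
axes to large ones inside a filled or empty tile, by following the small
cells that line its boundary until we meet a large axis.

One half of $\gamma$ enters the disk at $e$. It follows the ribbons of
the forest to the ring of $Q_1$, and further ribbons to an axis of that
ring. From the ring of $Q_n$ it follows the axes of rings and bridges,
as the arrows direct, to the ring of $Q_{n+1}$.

The other half leaves the disk at $e$. A forest encloses nothing, so
this half can reach the missing tile of the ring of $Q_1$ and descend to
the moat. To continue from the moat of $Q_n$, consider in $Q_{n+1}$ the
moats of all children, together with the innermost frame of $j_n$-cells
of the margin. With the bridge tiles removed, these form a single cycle
of empty tiles. To check this, start with the frame and add the children
one at a time, each after the cell to which it points. Its bridge cuts
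both its moat and the existing cycle, and the tiles on the two sides of
the cut join them into one cycle. The corner of the frame lies in the
top tile of the gate of $Q_{n+1}$. So $\gamma$ can follow the cycle to
that gate and descend to the moat of $Q_{n+1}$.

The part of $\gamma$ made of axes of $j_n$-cells lies in $Q_{n+1}$ and
avoids $Q_{n-1}$. Hence $\gamma$ is locally finite, and the parity of
the number of crossings divides its complement into two colors. Let
$\alpha$ and $\alpha'$ be the unions of the irregular strands of the two
colors. The strand through $e$ is irregular, and after the cut the
source and the sink of $e_\uparrow$ have different colors. Thus
(\ref{eq:chains}) applies to $f$.

A chain from $\alpha$ to $\alpha'$ either has an end in $Q_1$, or its
polygon meets $\gamma$. Suppose that it meets the axis of a domino of
$j$-cells. It ends on an irregular strand, so it must go on to within
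distance $1/2$ of the boundary of the domino. This changes $F_j$ by at
least $(a^j-1)/2$, and (\ref{eq:F}) forces $j<D$.

Let $m\ge2$ be the least level with $j_m\ge D$. We have shown that the
chain meets $Q_m$. It cannot reach the outermost sites of $Q_{m+1}$,
because crossing the margin would change $F_{k_{m+1}}$ by at least
$a^{k_m}-1/2>D-1$. So the chain starts in $Q_{m+1}$ and has
$J\le k_{m+1}$. The minimality of $m$ gives $k_{m+1}\le8k_0D$, and
$Q_{m+1}$ has at most $12b^{2k_{m+1}}$ states. Equations
(\ref{eq:chains}) and (\ref{eq:count}) now yield
\begin{equation}
\langle|f|^{1/2}\rangle\le3072\sum_{D\ge1}
\left(b^{24k_0}M\lambda\right)^D .
\label{eq:f}
\end{equation}
This tends to zero with $\delta$, uniformly in $x$. Together with
(\ref{eq:markov}) it proves (\ref{eq:A}).

The statement about the spectrum follows. The essential support $\Sigma$
of the absolutely continuous spectrum is the set of $E$ at which
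$0<\rho_y(E+i0)<\infty$ for some $y$. By (\ref{eq:A}) and the theorems
of Fatou and Fubini, $\langle|\Sigma\cap I|\rangle\ge(1-\kappa)|I|$ for
each interval $I\subset[-\delta,\delta]$. Changing finitely many of the
$\phi_{x\mu}$ is a finite rank perturbation, which preserves $\Sigma$ up
to a null set by the Kato-Rosenblum theorem. By Kolmogorov's zero-one
law, $|\Sigma\cap I|\ge(1-\kappa)|I|$ then holds with probability one
for all rational $I$. The Lebesgue density theorem shows that $\Sigma$
has full measure in $[-\delta,\delta]$. This completes (A).

For the quadrant carpet with all bonds strong, we cut the outer strand
at the corner link. Its two halves run along the row $x_2=0$ and the
column $x_1=0$, and all other strands are regular. Consider any chain
that starts in a given row and ends in the column $x_1=0$. Rims of
generation above $D$ have $x_1\ge b^D-1$. Since $a^D>D$,
Eq.~(\ref{eq:cost}) shows that the chain visits none of them and starts
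at $x_1<b^D$. The number of such chains of cost $D$ is therefore at most
\begin{equation}
12\,(b^2M)^D .
\label{eq:row}
\end{equation}
This replaces the count used in (\ref{eq:f}) and proves the spectral
part of (B).

We turn to the conductance. A \emph{stripe} is a filled row of $j$-cells
that crosses the sample. In (B) the whole sample is one stripe, with
$j=k$. For (C), take each $k\ge4$ and put $j=\lceil\log_ak\rceil$, so
that $j\le k-2$. Number the digits from zero. Fill the rows $x_2<b^k$ in
which digit $k-1$ is $b-1$, digit $j$ is $0$, and the digits between
them are not central. The sample SC($b,c,k$) then contains
$a^{k-2-j}\ge a^{k-3}/k$ separate stripes belonging to this $k$, besides
those belonging to smaller $k$. In both patterns $a^j\ge k$. Each stripe
is bounded by two long strands that join the leads, and every other
strand is regular of generation at most $j$.

Let $\alpha$ be a long strand of a stripe belonging to $k$, and let $v$
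be its source on the left. The reflection probability of $v$ is at most
$\sum_u|R(u,v)|^{1/2}$, summed over the $2L$ left sinks. The left sink
on $\alpha$ is $\Theta v$ and contributes nothing. For each other sink
we apply (\ref{eq:chains}), taking $\alpha'$ to be its strand together
with all long strands except $\alpha$.

Chains that end on a regular strand at the left lead are counted by
(\ref{eq:row}), and each such strand has two sinks. Chains that end on
another long strand have their ends at least $b^j-1$ apart, so
$D\ge a^j\ge k$. They have at most $12b^k$ initial states and $J\le k$.
Even when counted $2L$ times they number at most $24(b^3M)^D$. The mean
reflection probability is thus at most
\begin{equation}
256\cdot48\sum_{D\ge1}(b^3M\lambda)^D ,
\end{equation}
which is below $\kappa/2$ for small $\delta$, uniformly in $k$. By
unitarity each of these stripes contributes at least $2-\kappa$ to
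$\langle g\rangle$. This proves (B) and (C).

The growth in (C) is optimal up to a factor of order $\ln L$. A column
whose digits are all central contains only $a^k$ sites, so $g\le8a^k$
for every Hamiltonian of the form (\ref{eq:H}).

Statement (D) follows from the standard strong disorder argument
\cite{am,aw}. We have $G(x,x)=(\epsilon_x+X)^{-1}$, where the
$8\times8$ matrix $X$ is independent of $\epsilon_x$ and has negative
imaginary part. As a function of $\epsilon_x$, its expectation value in
a unit vector is the Stieltjes transform of a probability measure. Its
modulus therefore exceeds $t$ on a set of length $O(1/t)$, and so the
mean of $\|G(x,x)\|^{1/2}$ over $\epsilon_x$ is $O(W^{-1/2})$. For
$y\ne x$,
\begin{equation}
G(x,y)=-G(x,x)\sum_{x'\ne x}H(x,x')\,G^x(x',y),
\end{equation}
where $G^x$ is the resolvent with the site $x$ deleted and
$\|H(x,x')\|\le2$. Iteration gives a sum over self-avoiding walks with a
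factor $O(W^{-1/2})$ per site, which proves (\ref{eq:D}). The same bound
holds with leads attached, so $\langle g^{1/4}\rangle=O(L^2e^{-L})$,
while $g\le2L$. Finally, $\mathrm{Im}\,G=\eta GG^\dagger$ gives
$\langle\rho_x^{1/4}\rangle=O(\eta^{1/4})$.

By (A) and (D), raising $W$ at fixed energy drives the bulk from a
delocalized to a localized phase on every SC($b,c$). This includes
SC($3,1$) and carpets with $d_{\mathrm s}$ far below $1.44$, and it
establishes (\ref{eq:main}).

The result does not contradict the data of Refs.~\cite{asada,sticlet}.
Those simulations, like the resummation of Ref.~\cite{ueoka}, concern
delocalization by weak antilocalization. We have not determined the
dimension at which that mechanism fails, nor proved a transition in the
SU(2) model itself. Our result shows that a threshold above one for that
mechanism would not be a threshold for the symmetry class. The bulk
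phase in (A) requires a hierarchical pattern of bonds, although it
requires no fine tuning of couplings or energy. With uniform bonds, the
conduction proved in (B) takes place along the outer boundary.

Our constants are far from optimal, and we have no control over the
range $\delta<W<W_0$. Whether the two phases meet at a single critical
disorder, and how the exponent $\nu$ behaves as $d_{\mathrm s}\to1$,
remain open questions.

\end{document}
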